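# Infinitary normalization for the quantum λ-calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faggian, Lopez and Valiron proved that, in the untyped quantum λ-calculus with measurement, strict surface reduction maximizes the probability of termination. We extend this from one number to the whole output of a program, including the output of runs that never terminate. Every program has an infinitary normal form: a random, possibly infinite tree, with a quantum state on its possibly infinitely many qubits. All schedulers can be realized on one probability space. On that space, a run converges to the tree if and only if it is outermost-fair. Its quantum state then converges almost surely to the conditional expectation of the normal-form state given the run. The same results hold for the call-by-value calculus of Selinger and Valiron.

## 1. Introduction

### Previous results

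The calculus $\mathcal Q$ of Faggian, Lopez and Valiron [1] allows β-steps everywhere and quantum steps at surface positions. Their main theorem is *asymptotic normalization*. Among all reduction sequences from a program there is a greatest limiting probability of reaching surface normal form, and strict surface reduction attains it. They expect their results to transfer to the call-by-value calculus of [10], and leave this open.

Earlier, Dal Lago, Masini and Zorzi [2] treated a related calculus with surface reduction only. They showed that all maximal computations give each normal configuration the same probability.

For classical probabilistic λ-calculi, greatest limit distributions on finite results, and strategies attaining them, are given in [3, 4]. Kenyon-Roberts and Ong [5] compare strategies run by run, by attaching independent random samples to addresses. For deterministic orthogonal systems, infinite normal forms and outermost-fair normalization are well understood [6, 7, 8].

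The theorems of [1, 2] assign no output to a non-terminating run. A program that emits an infinite entangled state has termination probability 0, just as an empty loop does.

### New results

Theorem 1 improves asymptotic normalization in three ways.

1. **The limit is the whole output.** It consists of a possibly infinite term and a state on all its qubits. No termination or productivity assumption is made.
2. **Schedulers are compared run by run.** Every scheduler's run is a deterministic function of the outcome of a single quantum measurement on the input.
3. **The normalizing runs are characterized.** A run reaches the normal-form tree exactly when it is outermost-fair, and we determine the quantum state it reaches.

Corollary 2 recovers the theorem of [1] in a stronger form. Theorem 3 gives the transfer to call-by-value. To my knowledge these are the first normalization results for infinite outputs of a quantum λ-calculus with measurement.

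The idea of addressing random choices comes from [5]. Independent samples do not suffice here, because entanglement correlates outcomes and the conditional probability of an outcome depends on what was measured earlier. Lemma 10 overcomes this, and also controls the quantum states. The resulting measure is in the spirit of Winskel's quantum event structures [9]. Our limit of terms follows Bahr's strong partial-order convergence [7].

## 2. Definitions and statements

### Terms

The terms of $\mathcal Q$, which is based on Simpson's linear calculus [11], are

$$M,N,P::=x\mid {!M}\mid \lambda x.M\mid \lambda^!x.M\mid MN\mid r_w\mid U_A\mid \mathsf{new}\mid \mathsf{meas}(P,M,N).$$

Here $A$ is a unary or binary unitary gate, and $\langle M,N\rangle$ abbreviates $\lambda f.fMN$. We call the name $w$ of a register $r_w$ a *wire*.

We view terms as trees and positions as words. "Prefix" and "extension" include equality. When comparing symbols at a position, we represent bound variables by de Bruijn indices.

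The edge from $!$ to its body and the edges from $\mathsf{meas}$ to its last two arguments are *guarded*. A position is *surface* if the path to it has no guarded edge. The surface positions with their symbols form the *skeleton*. A subterm directly below a guarded edge is a *compartment*.

A term is *valid* if both of the following hold:

- each of its registers occurs exactly once, on the surface;
- in each subterm $\lambda x.P$, the variable $x$ occurs exactly once, on the surface of $P$.

Reduction preserves validity [1, §4], and all our terms are valid. Variables bound by $\lambda$ are *linear*, and all others are *non-linear*. Variables keep their sort when we pass to a subterm.

### Addresses and steps

An *address* is a nonempty finite word over $\mathbb N$. We attach an address to every application, $\mathsf{new}$, $\mathsf{meas}$ and occurrence of a non-linear variable, and count it as part of the symbol. In the initial term the addresses are distinct one-letter words.

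Write $a\cdot M$ for $M$ with $a$ prepended to every surface address. For linear $x$, the substitution $P\{N/x\}$ is the usual one. For non-linear $x$, it replaces each occurrence $x^c$ by $c\cdot N$.

In the following rules, $a$ is the address of the root. The *classical* rules apply at any position:

$$((\lambda x.P)N)^a\mapsto P\{N/x\},\qquad ((\lambda^!x.P)\,!N)^a\mapsto P\{N/x\}.$$

The *quantum* rules apply at surface positions:

| Rule | Linear map |
|---|---|
| $\mathsf{new}^a\mapsto r_{(a,1)}$ | $\lvert0\rangle$ |
| $(U_A\,r_w)^a\mapsto r_{(a,1)}$ | $A$ |
| $(U_A\langle r_v,r_w\rangle)^a\mapsto\langle r_{(a,1)},r_{(a,2)}\rangle$ | $A$ |
| $\mathsf{meas}^a(r_w,N_0,N_1)\mapsto a\cdot N_b$, with outcome $b\in\{0,1\}$ | $\langle b\rvert$ |

In the third rule the pair keeps its own addresses. A quantum step *consumes* the wires on its left, *creates* those on its right, and applies the indicated map between them. Erasing addresses and renaming wires gives exactly the steps of [1].

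A *redex* is an occurrence of a left-hand side at a permitted position. Non-surface steps are *internal*; they preserve the skeleton. A surface step *fires* the address of its redex. Its *event* consists of this address, the rule, and any gate, consumed wires and outcome. A *surface normal form* (snf) is a term with no surface redex.

### Runs, schedulers and oracles

A *run* is an infinite sequence $M_0,M_1,\dots$ in which each transition is either idle or a step with recorded position and outcome. A *history* is a finite initial part of a run. A run or history is *surface* if all its steps are.

Fix an initial term $M$. A wire is *live* after a history $\pi$ if it is initial or has been created, and has not been consumed. Composing the maps of the steps gives an operator $K_\pi$ from the initial wires to the live wires. For an input unit vector $\psi$, the Born weight of $\pi$ is $\|K_\pi\psi\|^2$. The memory after $\pi$ is the normalization of $K_\pi\psi$, up to phase.

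A *scheduler* assigns to each history either "idle" or a redex of its last term. The reduction sequences of multidistributions from $[\psi;M]$ in [1] are those generated by schedulers. The $n$-th multidistribution lists the programs reached by the scheduler's histories of length $n$, with their nonzero Born weights.

An *oracle* is a function $\omega$ from addresses to $\{0,1\}$. Oracles form a compact product space $\Omega$. In an *$\omega$-run* or *$\omega$-history*, every measurement with address $a$ has outcome $\omega(a)$. Put

$$C_\pi=\{\omega:\pi\text{ is an }\omega\text{-history}\}.$$

A scheduler $\sigma$ and an oracle $\omega$ determine a run $R^\sigma(\omega)$. Let $\mathcal F^\sigma_n$ be the σ-algebra on $\Omega$ generated by its first $n$ transitions, and let $\mathcal F_\infty^\sigma$ be generated by the whole run.

### Limits and fairness

A position $p$ is *quiet from time $m$* in a run if no step from time $m$ on is at a prefix of $p$. It is *quiet* if this holds for some $m$.

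The tree $\lim R$ is built from the root down. A quiet position carries its eventual symbol and has the corresponding children. A position that is not quiet is a leaf $\bot$.

A run is

- *outermost-fair* if, whenever $M_n$ has a redex at $p$, some step from time $n$ on is at a prefix of $p$;
- *surface-fair* if the address of every surface redex of every $M_n$ is eventually fired.

A *state on a tree* is a family of density matrices $\rho_W$, one for each finite set $W$ of wires in the tree, compatible with partial traces. We put $\rho_W=0$ for other finite sets $W$.

### Results

**Theorem 1.** Let $M$ be a valid term. There is a Borel map $T$ from oracles to trees, depending only on $M$, with the following property.

**(A) Normalization.** For every $\omega$, an $\omega$-run $R$ from $M$ satisfies $\lim R=T(\omega)$ if and only if it is outermost-fair. Every $\omega$-history extends to an $\omega$-run that is both outermost-fair and surface-fair.

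Moreover, for every input $\psi$ there are a probability measure $\mu$ on $\Omega$ and a random state $\rho$ on $T$, neither depending on a scheduler, with the following properties.

**(B) Universal coupling.** Every history $\pi$ satisfies $\mu(C_\pi)=\|K_\pi\psi\|^2$. Thus $R^\sigma$ follows the Born rule for every scheduler $\sigma$. Also $\mu=\langle\psi|\Pi(\cdot)|\psi\rangle$ for a positive operator-valued measure $\Pi$ depending only on $M$.

**(C) Convergence of states.** For every $\sigma$, almost surely, the reduced state of the memory on each finite set of wires of $\lim R^\sigma$ converges. The limits form a state $\rho^\sigma$ on $\lim R^\sigma$.

**(D) The limit state.** Almost surely on the event that $R^\sigma$ is outermost-fair,

$$\rho^\sigma_W=\mathbb E[\rho_W\mid\mathcal F^\sigma_\infty]\quad\text{for all finite }W.$$

Almost surely on the event that $R^\sigma$ is also surface-fair, $(\lim R^\sigma,\rho^\sigma)=(T,\rho)$.

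**(E) Maximality.** Call a position of the last term of a history $\pi$ *settled* if no continuation, with any outcomes, has a step at a prefix of it. For all $\omega\in C_\pi$, that term agrees with $T(\omega)$ at its settled positions. If $\mu(C_\pi)>0$, the reduced state after $\pi$ of any set $W$ of wires at settled positions is $\mathbb E[\rho_W\mid C_\pi]$.

We call $(T,\rho)$ the *infinitary normal form* of $[\psi;M]$. Part (E) is the counterpart of the "greatest limit" of [1]: whatever any scheduler settles is a marginal of $(T,\rho)$. By (D), all almost surely outermost-fair schedulers give the same joint statistics for the output tree and any measurement of finitely many output qubits.

**Corollary 2.** Let $D$ be the open set of oracles $\omega$ for which some $\omega$-history from $M$ ends in an snf.

1. For $\omega\in D$, the number of surface steps in $\omega$-runs from $M$ is bounded. All $\omega$-histories ending in an snf have the same quantum events, the same operator $K_\pi$ and the same final skeleton.
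2. The greatest probability of reaching an snf is $\mu(D)$. It is attained by every scheduler that eventually makes a surface step whenever one is available, however much it idles or reduces internally in between.
3. If some $\omega$-history ends in a term $N$ with no redex at all, then every outermost-fair $\omega$-run reaches $N$.

The asymptotic normalization theorem of [1] is item 2 for schedulers that make a surface step whenever they can. Item 1 adds that the executed quantum circuit itself is independent of the schedule.

**Theorem 3.** Theorem 1 and Corollary 2 hold for well-typed programs of the call-by-value calculus of [10], with its classical rules allowed in all contexts and its quantum rules allowed outside λ-bodies, let-bodies and conditional branches.

### Examples

In these examples $z,u,v$ are free variables.

**Limit states can be mixed, even without measurement.** Let

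$$G=\lambda^!g.\lambda q.\,(U_{\mathrm{CNOT}}\langle q,\mathsf{new}\rangle)\,(\lambda x.\lambda y.\,z\,x\,(g\,!g\,y)).$$

The term $G\,!G\,(U_H\mathsf{new})$ never reaches an snf. Each round extends a GHZ state by one qubit and outputs one qubit. Up to wire names, $T=z\,r_1(z\,r_2(\cdots))$. The state of the first $k\ge1$ qubits is $\frac12(|0^k\rangle\langle0^k|+|1^k\rangle\langle1^k|)$. So $\rho$ is mixed, although the memory is pure at every finite time.

**The law of $T$ can be non-atomic.** For $J=\lambda^!g.\,z\,\mathsf{meas}(U_H\mathsf{new},u,v)\,(g\,!g)$, the tree of $J\,!J$ is a stream of independent fair choices between $u$ and $v$. No discrete subdistribution describes it.

**The conditional expectation in (D) is needed.** Let $L=\lambda^!g.\lambda y.\,g\,!g\,y$, so that $L\,!L\,N$ reduces to itself in two steps. Consider

$$z\,r_0\,\bigl(L\,!L\;\mathsf{meas}(r_1,u,v)\bigr),\qquad \psi=(|00\rangle+|11\rangle)/\sqrt2.$$

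Here $T=z\,r_0\,\bot$. A scheduler that only runs the loop is outermost-fair and leaves $r_0$ maximally mixed. A surface-fair scheduler leaves $r_0$ in state $|0\rangle$ or $|1\rangle$, each with probability $\frac12$.

## 3. Local properties

Write $S\preceq N$ if $S$ reduces to $N$ by finitely many internal steps. Sections 4–6 use the rules of the calculus only through the next lemma.

**Lemma 4.**

**(L1)** Redexes are given by finite patterns that cross no guarded edge. No node of a pattern other than its root can be the root of a redex.

**(L2)** The surface addresses of a term, or of any one of its compartments, are distinct. No run fires an address twice. Every wire in the last term of a history is live.

**(L3)** Let $a\ne c$ be addresses of surface redexes of a term. After either is fired, the other is still the address of a surface redex, with the same possible events. For each choice of outcomes, the two orders give the same term and the same linear map.

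**(L4)** Let $S\preceq N$ and let $N\to N'$ be a surface step at $p$. Then there is a *block at $p$* from $S$ to some $S'\preceq N'$. This means a step at $p$ with the same event, followed by finitely many classical surface steps at extensions of $p$.

*Proof.* **(L1)** The non-root pattern nodes are abstractions, $!$, gates, registers, and the nodes of $f\,r_v\,r_w$. None of these can be the root of a redex.

**(L2)** We claim that the surface addresses of a term, and those of each compartment, are pairwise incomparable in the prefix order. This holds initially. Apart from copying or deleting compartments, a step only deletes addresses, or replaces an address $c$ by words $cd$ with $d$ ranging over the surface addresses of a compartment. These operations preserve the claim.

Just after $a$ is fired, no surface address is a prefix of $a$. This persists, because every surface address after a step extends a surface address before it. So $a$ is not fired again. In particular, created wires are fresh. By validity a consumed wire has no other occurrence, so it disappears from the term.

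**Substitution identities.** Comparing both sides at variable occurrences gives

$$a\cdot(P\{N/x\})=\begin{cases}(a\cdot P)\{N/x\}&x\text{ non-linear},\\ (a\cdot P)\{a\cdot N/x\}&x\text{ linear, on the surface of }P.\end{cases}\tag{1}$$

For $x$ not free in $L$ we also have

$$P\{N/x\}\{L/y\}=P\{L/y\}\{N\{L/y\}/x\}.\tag{2}$$

If $x$ is non-linear and $y$ is linear, (2) requires that $y$ not be free in $N$. Validity guarantees this in every use, since $N$ is then the body of a $!$. The only nontrivial case of (2) is an occurrence $x^c$ with $y$ non-linear, and that case is (1).

Consequently substitution preserves steps and their events, and prefixing preserves classical steps.

**(L3)** Disjoint redexes commute. Their maps act on disjoint wires, so the maps commute too. A quantum redex contains no other surface redex. In the nested case, the outer redex is therefore $(\lambda x.P)N$ or $(\lambda^!x.P)\,!N$.

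If the inner redex is in $P$, use preservation of steps under substitution. Otherwise it is in $N$ and $x$ is linear. The outer step then moves $N$, unchanged, to the unique surface occurrence of $x$, and the steps commute.

**(L4)** We use Takahashi's method [12]. Let $\Rrightarrow$ be parallel classical reduction. It is the least reflexive relation compatible with all constructors such that $P\Rrightarrow P'$ and $N\Rrightarrow N'$ imply

$$(\lambda x.P)N\Rrightarrow P'\{N'/x\},\qquad(\lambda^!x.P)\,!N\Rrightarrow P'\{N'/x\}.$$

Induction on $P\Rrightarrow P'$, first with (1) and then with (2), gives

$$a\cdot P\Rrightarrow a\cdot P',\qquad P\{N/x\}\Rrightarrow P'\{N'/x\}.\tag{3}$$

Write $P\Rrightarrow_iP'$ if the skeletons are equal and corresponding outermost compartments are related by $\Rrightarrow$. The transitive closure of $\Rrightarrow_i$ is $\preceq$.

*Claim.* If $P\Rrightarrow P'$, then classical surface steps lead from $P$ to some $P^\circ\Rrightarrow_iP'$.

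We argue by induction on the derivation. For a constructor rule, apply the induction hypothesis to the unguarded children.

For a contraction with premises $P\Rrightarrow P'$ and $N\Rrightarrow N'$, first contract the root to obtain $P\{N/x\}$. Then reduce to $P^\circ\{N/x\}$. Finally, at each surface occurrence of $x$ in $P^\circ$, reduce the inserted copy $N$ or $c\cdot N$ to $N^\circ$ or $c\cdot N^\circ$. The result has the skeleton of $P'\{N'/x\}$. Each of its outermost compartments comes from $N^\circ$, or is $B\{N/x\}$ for an outermost compartment $B$ of $P^\circ$. The induction hypothesis and (3) relate these to the corresponding compartments of $P'\{N'/x\}$. This proves the claim.

Now suppose $S\Rrightarrow_iN$ and $N\to N'$ is a surface step at $p$. By (L1), $S$ has a step at $p$ with the same event. By (3), its contractum is related by $\Rrightarrow$ to $N'|_p$. The claim, applied to that contractum, gives a block at $p$ ending in some $S'\Rrightarrow_iN'$.

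Simulating each step of a block at $p$ in this way again gives a block at $p$. So (L4) follows by induction on the number of $\Rrightarrow_i$-steps from $S$ to $N$. ∎

We will use two consequences repeatedly.

**Moving a step to the front.** Call two surface histories *equivalent* if, ignoring idle transitions, they differ by swaps as in (L3). Equivalent histories have the same events, last term, set $C_\pi$ and operator $K_\pi$. By (L3), a surface redex persists until its address is fired. If a surface history fires a redex present in its first term, it is equivalent to one that fires this redex first.

**Shadows.** Given a run $(M_n)$, put $S_0=M_0$ and define $S_n\preceq M_n$ recursively. For an idle or internal transition, idle. For a surface step, use a block from (L4). The resulting surface run is a *shadow* of the given run. It has the same quantum events in the same order, and $S_n$ has the skeleton of $M_n$. The same construction applies to histories.

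## 4. The normal-form tree

Fix $\omega$. All runs in this section are $\omega$-runs. Lemmas 5–7 and Proposition 8 are proved both for the full calculus and for its *classical subsystem*, in which only classical redexes count. The latter governs reduction inside compartments.

**Lemma 5.** The tree $\lim R$ has a redex at $p$ if and only if, for some $n$, the term $M_n$ has a redex at $p$ and $p$ is quiet from time $n$. In particular, $R$ is outermost-fair if and only if $\lim R$ has no redex.

*Proof.* A pattern in $\lim R$ consists of finitely many quiet positions, so it occurs in $M_n$ for all large $n$.

Conversely, suppose $M_n$ has a redex at $p$ and $p$ is quiet from time $n$. By (L1) and induction on time, no later step is at a position of the pattern. So the pattern survives in the limit. ∎

Call a surface run *complete* if its limit has no surface redex.

**Lemma 6.** Let $R$ be a complete surface run from $M_0$, and let $M_0\to N_0$ be a surface step. There is a surface run $R'$ from $N_0$ with $\lim R'=\lim R$, such that every position quiet from time $m$ in $R$ is quiet from time $m$ in $R'$.

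*Proof.* Let $c$ be the fired address. As long as $R$ has not fired $c$, it is the address of a surface redex of $M_n$, at some position $u_n$. Let $N_n$ be the result of firing it. Once $R$ has fired $c$, put $N_n=M_n$. By (L3), $(N_n)$ is a surface run $R'$, which idles when $R$ fires $c$.

Suppose $u_n$ is defined and $R$ steps at $p_n\ne u_n$. Firing $c$ changes only the subterm at $u_n$, and surface addresses are distinct. Hence:

(∗) If $u_n$ is not a prefix of $p_n$, then $R'$ steps at $p_n$. Otherwise $R'$ steps at an extension of $u_n$.

Let $p$ be quiet from time $m$ in $R$. By completeness and Lemma 5, no $u_n$ with $n\ge m$ is a prefix of $p$. So $M_n$ and $N_n$ agree along $p$ for $n\ge m$. By (∗), $p$ is quiet from time $m$ in $R'$.

Now let $q$ be a $\bot$-leaf of $\lim R$. Its proper prefixes are quiet, and $R$ steps at $q$ infinitely often. At most one of these steps fires $c$. For large $n$, the position $u_n$, if defined, is not a proper prefix of $q$. By (∗), $R'$ also steps at $q$ infinitely often. Thus the two limits are equal. ∎

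**Lemma 7.** All complete surface runs from a term $N$ have the same limit, which we denote by $T_s(N)$.

*Proof.* Let $R=(M_n)$ and $\tilde R$ be two such runs. Let $p$ be a node of $\lim R$ that is quiet from time $m$.

We first show that no surface history from $M_m$ has a step at a prefix of $p$. The tail of $R$ from $M_m$ is a complete run in which $p$ is quiet from the start. By Lemma 5, $M_m$ has no surface redex at a prefix of $p$. By Lemma 6, every one-step surface reduct of $M_m$ has a complete run in which $p$ is quiet from the start. Induction proves the assertion.

Next apply Lemma 6 repeatedly to $\tilde R$, along the first $m$ transitions of $R$. This gives a surface run from $M_m$ with limit $\lim\tilde R$. In that run $p$ is quiet from the start. So $\lim\tilde R$ and $\lim R$ have the same symbol at $p$.

By symmetry the limits have the same non-$\bot$ nodes and symbols, and are therefore equal. ∎

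**Proposition 8.** All outermost-fair runs from a term have the same limit.

*Proof.* Let $R=(M_n)$ be an outermost-fair run from $N$. Let $R_s$ be a shadow, with terms $S_n\preceq M_n$.

We show by induction on positions that $\lim R$ and $\lim R_s$ have the same skeleton. Let $p$ be a surface position whose proper prefixes are quiet in both runs. For large $n$, the step of $R$ at time $n$ is at $p$ if and only if its block contains a step at $p$. Indeed, a block at $q$ starts at $q$ and only uses extensions of $q$, and eventually $q$ is not a proper prefix of $p$. So $p$ is quiet in both runs or in neither. If it is quiet, its symbols agree, because $S_n$ and $M_n$ have the same skeleton.

By (L1) and Lemma 5, $R_s$ is complete. So $\lim R_s=T_s(N)$, and $\lim R$ has the skeleton of $T_s(N)$.

Let $p$ be the position of an outermost compartment $B$ of $T_s(N)$. For large $n$, neither run steps at a proper prefix of $p$ any more, and $S_n|_p=B$. Since $S_n\preceq M_n$, the finite term $B$ reduces classically to $M_n|_p$. Append the later steps of $R$ inside this compartment, idling otherwise. We obtain a classical run from $B$ with limit $(\lim R)|_p$. By Lemma 5, it is outermost-fair in the classical subsystem. The term $B$ does not depend on $R$.

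Finally, we show by induction on $d$ that the limits of two outermost-fair runs agree at positions of length less than $d$, for all terms and both systems. They agree on the skeleton at every depth. Compartments start at depth at least one, so the induction hypothesis applies inside them. ∎

**Proof of Theorem 1(A).** Consider the following scheduler, which idles whenever the requested redex does not exist.

- At even times it fires a surface redex that has been present longest, breaking ties by a fixed order on addresses.
- At time $2n+1$ it contracts the redex at $q_n$, where $(q_n)$ lists every position infinitely often.

Surface redexes persist until fired, and only finitely many are at least as old as a given one. So its runs are surface-fair. A redex in the limit would eventually stay at a fixed quiet position, where it would be contracted. So its runs are outermost-fair. Both arguments still apply if the scheduler takes over after an arbitrary history.

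Let $T(\omega)$ be the limit of this scheduler's $\omega$-run. Its symbols are determined by countably many conditions on histories, so $T$ is Borel.

By Proposition 8, every outermost-fair $\omega$-run has limit $T(\omega)$. Conversely, $T(\omega)$ has no redex, so a run with this limit is outermost-fair by Lemma 5. ∎

## 5. One probability space for all schedulers

The next lemma is a standard consequence of persistence and commutation (compare Keller [13]).

**Lemma 9.** Let $R$ be a surface-fair $\omega$-run and $\pi$ an $\omega$-history from the same term. Every quantum event of $\pi$ occurs in $R$. If $R$ and $\pi$ are both surface, every event of $\pi$ occurs in $R$.

*Proof.* Suppose first that both are surface, and use induction on the number of steps of $\pi$. By fairness, $R$ fires the first address of $\pi$. The event is the same, because both follow $\omega$. Move this step to the front of $R$. The remaining run is surface-fair: it shares a tail with $R$, and any earlier redex is fired or persists into that tail. Now apply the induction hypothesis.

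In general, pass to shadows. A shadow of $R$ is surface-fair. Indeed, any of its surface redexes is either fired by the end of the current block or occurs in some $S_n$. In the latter case it occurs in $M_n$, so it is fired in $R$ and hence in the shadow. ∎

Let $\varphi$ be the scheduler that always fires an oldest surface redex, with fixed tie-breaking, and idles only at an snf. Its runs are surface and surface-fair.

For an input $\psi$, the Born rule and Kolmogorov's extension theorem give a probability measure on the runs of $\varphi$. Send each run to the oracle that records its measurement outcomes and is $0$ elsewhere. This is well defined by (L2). **Define $\mu$ to be the image measure.** For each history $\ell$ of $\varphi$,

$$\mu(C_\ell)=\|K_\ell\psi\|^2.\tag{4}$$

For a finite set $W$ of wires and a history $\pi$, put

$$z_W(\pi)=\operatorname{Tr}_{\mathrm{live}\setminus W}\;|K_\pi\psi\rangle\langle K_\pi\psi|$$

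if all wires of $W$ are live after $\pi$, and $z_W(\pi)=0$ otherwise. Thus $z_\emptyset(\pi)=\|K_\pi\psi\|^2$. Inequalities between matrices refer to the positive semidefinite order.

Suppose $W$ is live after some initial part of $\pi$. Let $\pi_b$ be the one or two extensions of $\pi$ by a given redex. Then

$$\sum_b z_W(\pi_b)\le z_W(\pi),\quad\text{with equality if }W=\emptyset.\tag{5}$$

To see this, note that if a wire of $W$ is or has been consumed, the left side is zero, since wires are never created twice. Otherwise the maps $J_b$ of the step act outside $W$ and satisfy $\sum_bJ_b^\dagger J_b=I$, which gives equality.

The key lemma extends (5) from continuations of $\pi$ to the histories of $\varphi$, which may be scheduled quite differently.

**Lemma 10.** Let $\pi$ be any history from $M$, and let $W$ be live after $\pi$. For all large $n$, the set $C_\pi$ is a disjoint union of sets $C_\ell$, where the $\ell$ are histories of $\varphi$ of length $n$. Summing over these histories,

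$$\sum_{\ell}z_W(\ell)\le z_W(\pi),\quad\text{with equality if }W=\emptyset.$$

*Proof.* Replacing $\pi$ by a shadow changes neither $C_\pi$ nor $K_\pi$. So assume $\pi$ is surface, has no idle transitions, and fires $c_1,\dots,c_k$ in that order. Let $\pi_j$ consist of its first $j$ steps.

A *plan* is a finite tree of surface steps from a term. Each inner node selects one surface redex and has one child per outcome, so two children for a measurement and one otherwise. Its branches are surface histories $\ell$. By (L2), their sets $C_\ell$ are nonempty and partition $\Omega$. Two plans are *equivalent* if their branches correspond bijectively under equivalence of histories.

*Step 1: rearranging a plan.* Suppose the initial term of a plan has a surface redex with address $c$, and every branch fires $c$. We show by induction on height that the plan is equivalent to one whose root fires $c$.

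Suppose the root fires $a\ne c$. By (L3), the redex $c$ is present at each child. By induction we may assume that every child fires $c$. Now interchange the top two levels. By (L3), the same combinations of outcomes occur and lead to the same terms. So the remaining subplans can be reattached.

*Step 2: choosing $n$.* Fix $j<k$ and $\omega\in C_{\pi_j}$. Following $\pi_j$ and then firing $c_{j+1}$ according to $\omega$ gives a surface $\omega$-history. By Lemma 9, $R^\varphi(\omega)$ fires $c_{j+1}$.

The sets of oracles for which $\varphi$ fires $c_{j+1}$ within $n$ steps are open and increase with $n$. They cover the compact set $C_{\pi_j}$. Hence for all large $n$ the following holds for every $j<k$: each history $\ell$ of $\varphi$ of length $n$ with $C_\ell\cap C_{\pi_j}\ne\emptyset$ fires $c_{j+1}$.

*Step 3: making $\pi$ an initial path.* The histories of $\varphi$ of length $n$, with idle transitions deleted, form a plan. Suppose an equivalent plan has $\pi_j$ as an initial path, which is trivially so for $j=0$.

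Every branch $\ell$ through that path has $\emptyset\ne C_\ell\subseteq C_{\pi_j}$. By Step 2 it fires $c_{j+1}$, necessarily after $\pi_j$. Apply Step 1 to the subplan after $\pi_j$. This makes $\pi_{j+1}$ an initial path.

We end with an equivalent plan that has $\pi$ as an initial path. The sets $C_\ell$ of the branches through $\pi$ partition $C_\pi$. Applying (5) throughout the subplan after $\pi$ gives the required relation for these branches. Equivalence preserves $C_\ell$ and $z_W(\ell)$, so the lemma follows. ∎

**Proof of Theorem 1(B).** Lemma 10 with $W=\emptyset$, together with (4), gives $\mu(C_\pi)=\|K_\pi\psi\|^2$. If $\pi$ is a history of $\sigma$, then $C_\pi$ is exactly the event that $R^\sigma$ begins with $\pi$.

For the last assertion, consider the measurable sets of runs of $\varphi$ whose probability equals $\langle\psi|X|\psi\rangle$ for an operator $X$ independent of $\psi$. They form a Dynkin system. It contains the set of runs starting with any given $\ell$, by taking $X=K_\ell^\dagger K_\ell$. These sets, with the empty set, form a generating π-system. So the Dynkin system contains every measurable set. Pushing forward to $\Omega$ gives $\Pi$. ∎

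## 6. Limit states and termination

We use two standard facts [14]. Bounded supermartingales converge almost surely. For bounded $X$, we have $\mathbb E[X\mid\mathcal F_n]\to\mathbb E[X\mid\mathcal F_\infty]$ almost surely (Lévy's upward theorem).

There are countably many finite sets of wires, so we may fix one, $W$. For a scheduler $\sigma$, let $\pi_n$ be its random history of length $n$, and put

$$Z_n^\sigma=z_W(\pi_n)/z_\emptyset(\pi_n).$$

By (B), this is defined almost surely. It is the reduced state of $W$ on the event $L_n^\sigma$ that all wires of $W$ are live at time $n$, and it is zero elsewhere.

**Proof of Theorem 1(C).** Fix $m$ and a vector $v$. By (5) and (B), the sequence

$$\bigl(\mathbf 1_{L_m^\sigma}\langle v|Z_n^\sigma|v\rangle\bigr)_{n\ge m}$$

is a bounded supermartingale. Finitely many vectors $v$ determine a Hermitian matrix, so $Z_n^\sigma$ converges almost surely on each $L_m^\sigma$. Outside their union it is always zero. Call the limit $Z^\sigma_\infty$.

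If $W$ occurs in $\lim R^\sigma$, then by (L2) it is live at all large times. So $Z_\infty^\sigma$ is a density matrix, which we take as $\rho^\sigma_W$. Compatibility with partial traces passes to the limit. ∎

**Definition of $\rho$.** Put $Z=Z^\varphi_\infty$. Suppose $W$ occurs in $T(\omega)$. Then $W$ is eventually always live in an $\omega$-run that is fair in both senses. By Lemma 9, that run and $R^\varphi(\omega)$ have the same quantum events. So $W$ is eventually always live in $R^\varphi(\omega)$ too. Therefore

$$\operatorname{Tr}Z=1\quad\text{almost surely on the event that }W\text{ occurs in }T.\tag{6}$$

Define $\rho_W=Z$ on this event and $\rho_W=0$ elsewhere. As in (C), these matrices form a state on $T$.

If $W$ is live after a history $\pi$, Lemma 10 says that $\mathbb E[Z_n^\varphi\mathbf 1_{C_\pi}]\le z_W(\pi)$ for all large $n$. Dominated convergence gives

$$\mathbb E[Z\,\mathbf 1_{C_\pi}]\le z_W(\pi).\tag{7}$$

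We now use the fact that Hermitian matrices $X\le Y$ with equal traces are equal.

**Proof of Theorem 1(E).** For $\omega\in C_\pi$, extend $\pi$ to an outermost-fair $\omega$-run. Settled positions keep their symbols in its limit, which is $T(\omega)$.

Thus a set $W$ of wires at settled positions occurs in $T$ throughout $C_\pi$. By (6) and (B), both sides of (7) have trace $\mu(C_\pi)$, so they are equal. Dividing by $\mu(C_\pi)$ gives the claim. ∎

**Proof of Theorem 1(D).** Applying (7) to the histories of $\sigma$ gives

$$\mathbb E[Z\mid\mathcal F_m^\sigma]\le Z_m^\sigma\quad\text{almost surely on }L^\sigma_m.$$

Let $O$ be the event that $R^\sigma$ is outermost-fair. Let $O_W\subseteq O$ be the event that, in addition, $W$ occurs in $\lim R^\sigma$. Both belong to $\mathcal F^\sigma_\infty$. By (A), $\rho_W$ equals $Z$ on $O_W$ and vanishes on $O\setminus O_W$. So both sides of the asserted formula vanish on $O\setminus O_W$.

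On $O_W$, the event $L_m^\sigma$ holds for all large $m$. Lévy's theorem gives

$$\mathbb E[Z\mid\mathcal F^\sigma_\infty]\le Z^\sigma_\infty\quad\text{almost surely on }O_W.$$

The right side has trace one. So does the left side, by (6) and because $O_W\in\mathcal F_\infty^\sigma$. Hence they are equal, which proves the formula.

Now let $B\in\mathcal F^\sigma_\infty$ be the event that $R^\sigma$ is surface-fair, and let $\ell$ be a history of $\varphi$. By Lemma 9,

$$B\cap C_\ell=B\cap\{R^\sigma\text{ contains every measurement event of }\ell\}.$$

This set belongs to $\mathcal F^\sigma_\infty$. The sets $C_\ell$ generate $\mathcal F_\infty^\varphi$, and $Z$ is $\mathcal F_\infty^\varphi$-measurable. So $\mathbf 1_BZ$ is $\mathcal F_\infty^\sigma$-measurable, and $\mathbb E[Z\mid\mathcal F_\infty^\sigma]=Z$ almost surely on $B$. Hence $\rho^\sigma=\rho$ almost surely on $O\cap B$. ∎

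**Proof of Corollary 2.** Let $\omega\in D$. Taking a shadow gives a surface $\omega$-history $\pi$ that ends in an snf, with $h$ steps, say. Every surface redex of $M$ is fired in $\pi$, since otherwise it would persist to the end. So it can be moved to the front of $\pi$.

By induction, every surface $\omega$-history from $M$ extends to one equivalent to $\pi$. It therefore has at most $h$ steps, and is equivalent to $\pi$ if it ends in an snf. Applying this to shadows proves item 1.

A run $R^\sigma(\omega)$ can reach an snf only if $\omega\in D$. For a scheduler as in item 2, it does so for every $\omega\in D$, since otherwise it would make more than $h$ surface steps. Part (B) now gives item 2.

For item 3, idling forever at $N$ is outermost-fair, so $T(\omega)=N$. A run whose limit is a finite term without $\bot$ is eventually equal to that term. ∎

## 7. Call-by-value: proof of Theorem 3

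The terms and values of [10] are

$$\begin{aligned}M&::=x\mid r_w\mid c\mid\lambda x.M\mid MM\mid\langle M,M\rangle\mid\mathsf{if}\ M\ \mathsf{then}\ M\ \mathsf{else}\ M\mid\mathsf{let}\ \langle x,y\rangle=M\ \mathsf{in}\ M,\\ V&::=x\mid r_w\mid c\mid\lambda x.M\mid\langle V,V\rangle,\end{aligned}$$

where $c$ ranges over $0,1,*,\mathsf{new},\mathsf{meas}$ and gates $U$.

Guard the edges to λ-bodies, let-bodies and conditional branches. Put addresses on applications, conditionals and lets, and use ordinary substitution. The classical rules are

$$\begin{aligned}((\lambda x.P)V)^a&\mapsto a\cdot P\{V/x\},\\(\mathsf{let}\ \langle x,y\rangle=\langle V,V'\rangle\ \mathsf{in}\ P)^a&\mapsto a\cdot P\{V/x,V'/y\},\\(\mathsf{if}\ b\ \mathsf{then}\ N_1\ \mathsf{else}\ N_0)^a&\mapsto a\cdot N_b.\end{aligned}$$

The quantum rules, with maps $|b\rangle$, $U$ and $\langle b|$ respectively, are

$$(\mathsf{new}\ b)^a\mapsto r_{(a,1)},\qquad(U\langle r_{w_1},\dots,r_{w_k}\rangle)^a\mapsto\langle r_{(a,1)},\dots,r_{(a,k)}\rangle,\qquad(\mathsf{meas}\ r_w)^a\mapsto b.$$

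We discard a measured qubit, which [10] keeps in memory in an unentangled basis state. A wire that the program merely erases stays live. It suffices to verify (L1)–(L4).

**Syntactic properties.** A value has no addressed node on its surface. Hence prefixing commutes with substitution of values, and both operations preserve classical steps.

Take the pattern of a redex to be its whole skeleton. Its only addressed node is its root, which proves (L1). It also shows that distinct surface redexes are disjoint, which proves the assertions about terms in (L3).

Apart from copying or deleting compartments, a step deletes its address $a$, or replaces it by words $ad$ with $d$ ranging over the surface addresses of a compartment. So the assertions about addresses in (L2) follow as before.

For (L4), define $\Rrightarrow$ from the three classical rules. Property (3), for substitution of values, follows by the same induction. Moreover $V\Rrightarrow V'$ implies $V\Rrightarrow_iV'$. The β-case of the claim in Lemma 4 becomes

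$$((\lambda x.P)V)^a\to a\cdot P\{V/x\}\to^*a\cdot P^\circ\{V/x\}\Rrightarrow_i a\cdot P'\{V'/x\},$$

where the steps $\to$ are surface steps. Lets and conditionals are the same, with two substitutions or none. The rest of the proof of (L4) is unchanged.

**Wires.** This is the only place where types are used. A well-typed program has no free variables other than registers, which have the non-duplicable type $\mathit{qbit}$. The subject reduction theorem of [10] states that an evaluation step from a well-typed program, with any outcome, gives a well-typed program of the same type.

A surface redex lies under no binder, so it is itself a well-typed program. Applying the theorem to it and replacing its subderivation shows that every surface step preserves well-typedness.

The typing rules of [10] share a non-duplicable variable only between the two branches of a conditional. So a register on the surface of a well-typed term occurs exactly once in the term. Consequently the arguments of a gate are distinct, distinct surface redexes use disjoint wires, and consumed wires disappear.

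This completes (L3), and (L2) for surface histories. For an arbitrary history, take a shadow. It has the same quantum events, and internal steps introduce no wires, so (L2) holds in general. Theorem 3 follows. ∎
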